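\documentclass[aps,prb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Relating dynamic length scales in glass-forming liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

In their reply [1] to Flenner and Szamel (FS) [2], Kob, Rold\'an-Vargas and Berthier (KRB) defend the use of $\xi_{\rm dyn}$, the range over which a frozen amorphous wall slows down a liquid [3,4]. For harmonic spheres this length peaks near the mode-coupling crossover, whereas the bulk four-point length $\xi_4$ keeps growing. KRB argue that nothing obliges the two lengths to agree, and leave open how the peak would appear in bulk data. FS ask for a link between the nonlinear response to a wall and the unperturbed fluid. Here we establish this link for local stochastic dynamics obeying detailed balance. We prove that $\xi_{\rm dyn}$ is exactly the decay length of a bulk correlation function, and that
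\begin{equation}
\xi_4\le\max(2\xi_{\rm dyn},\xi_{\rm stat}),
\label{main}
\end{equation}
where $\xi_{\rm stat}$ is a static correlation length. Equation~(\ref{main}) is for overlaps averaged over a time window. At a fixed time we obtain the same bound with 4 in place of 2. We then solve a model in which Eq.~(\ref{main}) is an equality, and in which $\xi_{\rm dyn}$ has a maximum while $\xi_4$ grows at all temperatures.

Later work found a saturating $\xi_{\rm dyn}$ in a Lennard-Jones mixture and posed its relation to $\xi_4$ as an open problem [5]. Recent simulations show a nonmonotonic bulk length in the $\beta$-regime, in agreement with stochastic beta-relaxation theory [6], as well as structural signatures of the crossover [7]. Neither study derives a relation between wall and bulk. The closest general results that we know of connect four-point functions to \emph{linear} responses [8,9], and the relaxation time to the static point-to-set length [10]. Bounds of the Lieb--Robinson type [11] limit dynamic correlations to a microscopic velocity times the relaxation time, which is an enormous distance in a viscous liquid. Our bound on the four-point function contains neither the microscopic rates nor the relaxation time.

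We first define the two measurements. Consider particles or spins in a finite, nonperiodic box in $d$ dimensions, with distances taken in the maximum norm. The configuration jumps from $X$ to $Y$ at rate $w(X,dY)$, in detailed balance with a distribution $\pi$. The \emph{footprint} of a move is the set of positions at which it changes the configuration. We assume that footprints have diameter at most $a$, and that a rate depends only on the configuration within distance $a$ of the footprint. The total rate is bounded at fixed particle number. This covers local Monte Carlo dynamics with finite-range forces, and kinetically constrained models. Ergodicity is not required.

For a set $S$ of moves that is closed under reversal, let $A_S\phi(X)=\int_S w(X,dY)[\phi(X)-\phi(Y)]$. This operator is self-adjoint in $L^2(\pi)$, and
\begin{equation}
\langle\phi,A_S\phi\rangle=\frac12\int_S\pi(dX)\,w(X,dY)\,|\phi(Y)-\phi(X)|^2\ge0 .
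\end{equation}
We write $A$ when $S$ contains all moves. The local overlap is $q_x(t)=f(X_0)\cdot f(X_t)$, where $f=f_x$ is a scalar or vector with $|f|\le1$ that depends on the configuration within distance $a$ of $x$. Taking for $f$ the occupation of a small cell gives the collective overlap of [4]. Taking $f_j=1$ if particle $j$ is alone in the cell, and $f_j=0$ otherwise, gives a self-overlap. Particle labels affect neither the rates nor $q_x$, and are ignored in static correlations. The bulk correlator is $C(t)=\langle f,e^{-tA}f\rangle$.

A wall is a closed half-space $H$, normal to a coordinate axis, at a positive distance from $x$. Freezing it suppresses every move whose footprint meets $H$. We call $V$ the operator of these moves and set $A^H=A-V$. Averaging over walls drawn from equilibrium gives the correlator $C_H(t)=\langle f,e^{-tA^H}f\rangle$. We fix an observation time $1/s$, typically the bulk relaxation time, and measure the slowing down by
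\begin{equation}
\delta_H(s)=s\int_0^\infty e^{-st}[C_H(t)-C(t)]\,dt,\qquad
\Delta_H(s)=\int_0^\infty e^{-st}[C_H(t)-C(t)]\,\frac{dt}{t}=\int_s^\infty\delta_H(p)\,\frac{dp}{p}.
\label{prof}
\end{equation}
The first is the excess area under the correlator, in units of $1/s$. The second is its shift along a logarithmic time axis. If the wall only rescales time, $C_H(t)=C(t\tau/\tau_H)$ with $\tau_H\ge\tau$, Frullani's integral gives $\Delta_H\le\ln(\tau_H/\tau)$, which is the quantity fitted in [4].

Let $\delta(z)$ and $\Delta(z)$ be the suprema over $x$ and over walls at distance at least $z$ from $x$. The \emph{decay length} of a profile is the infimum of the $\xi$ for which it is bounded by $Be^{-z/\xi}$, with $B$ independent of the box. This defines $\xi_{\rm dyn}$ from $\delta$ or from $\Delta$, and $\xi_4$ from the four-point function.

We now show where the wall length can be found in the bulk. Along an \emph{unperturbed} trajectory, let $J_H(t)$ be the number of moves meeting $H$ up to time $t$, minus the time integral of their total rate. Define the overlap--mobility correlation
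\begin{equation}
R_H=-s\int_0^\infty e^{-st}\,\langle q_x(t)J_H(t)\rangle\,dt ,
\end{equation}
and let $R(z)$ be its profile.

\medskip\noindent
{\bf Theorem 1.} {\it One has $0\le R_H\le\delta_H$. Suppose that each moment of the total rate of moves in a unit cell is bounded, uniformly in the cell and the box. Then $R$ and $\delta$ have the same decay length.}

\medskip\noindent
{\it Proof.} Put $u=(s+A)^{-1}f$ and $v=(s+A^H)^{-1}f$. Multiplying the rates of the moves that meet $H$ by $1+\theta$ changes $A$ into $A+\theta V$. It also reweights each trajectory by $1+\theta J_H+O(\theta^2)$, as in the path-weight approach to linear response [12]. Differentiating $\langle f,(s+A+\theta V)^{-1}f\rangle$ at $\theta=0$ therefore gives $R_H=s\langle u,Vu\rangle$. Since $(s+A^H)(v-u)=Vu$, we have $\langle f,v-u\rangle=\langle v,Vu\rangle$, that is,
\begin{equation}
\delta_H=s\langle u,Vu\rangle+s\langle v-u,(s+A^H)(v-u)\rangle .
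\label{id}
\end{equation}
Both terms are nonnegative. The positivity of $\delta_H$ is an instance of Peskun's ordering [13], but we shall need the two terms separately. The second equals $s\langle Vu,(s+A^H)^{-1}Vu\rangle$, so
\begin{equation}
R_H\le\delta_H\le R_H+\|Vu\|^2 .
\label{sand}
\end{equation}

Assign each move to the unit cell containing the lexicographically first point of its footprint, so that $V=\sum_i V_i$. Let $\nu_i(X)$ be the total rate of the moves in $V_i$, and let $g_i(X)=\int w(X,dY)|u(Y)-u(X)|^2$, integrated over the same moves. Then $|V_iu|^2\le\nu_ig_i$. Also $g_i\le4\nu_i/s^2$, because $|u|\le1/s$. For $0<\alpha<1$, H\"older's inequality gives
\[
\|V_iu\|^2\le\langle g_i\rangle^{1-\alpha}\,\langle4s^{-2}\nu_i^{1+1/\alpha}\rangle^{\alpha}.
\]
A cell at distance $z_i>0$ from $x$ lies in a half-space at that distance, so $\langle g_i\rangle=2\langle u,V_iu\rangle\le2R(z_i)/s$. If $H$ is at distance $z$, only cells with $z_i\ge z-a-1$ contribute. Hence $R(z)\le Be^{-z/\xi}$ implies, for $z>a+1$,
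\[
\|Vu\|\le{\rm const}\sum_{i:\,z_i\ge z-a-1}e^{-(1-\alpha)z_i/2\xi}.
\]
The number of cells at a given distance grows only polynomially, and $\delta\le1$ at all distances. By Eq.~(\ref{sand}), the decay length of $\delta$ is at most $\xi/(1-\alpha)$. Let $\alpha\to0$. \hfill$\square$

\medskip
The nonlinearity of the wall thus leaves the decay length unchanged. A maximum of $\xi_{\rm dyn}(T)$ is also a maximum of the decay length of the bulk function $R$. This is a statement about tails, since the constant in the last estimate depends on the microscopic rates. The next result has no such dependence.

We turn to the four-point function. We consider $G={\rm Cov}(Q_x,Q_{x'})$ for two points at distance $r$, in two versions:
\[
\text{(a)}\quad Q_x=s\int_0^\infty e^{-st}q_x(t)\,dt;\qquad\qquad
\text{(b)}\quad Q_x=q_x(t)\ \text{ at a fixed time } t\le1/s .
\]
Following [14], we introduce the propensity $F_x=\langle Q_x|X_0\rangle$ and split
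\begin{equation}
G=G_{\rm iso}+{\rm Cov}(F_x,F_{x'}),\qquad G_{\rm iso}=\langle{\rm Cov}(Q_x,Q_{x'}|X_0)\rangle .
\label{split}
\end{equation}
Let $\rho(z)$ be the largest equilibrium correlation coefficient between functions of the configuration in two opposite half-spaces, normal to a coordinate axis and separated by a gap of at least $z$. Its decay length is $\xi_{\rm stat}$. This length includes many-body observables of every order, and is distinct from the cavity point-to-set length. For particles one should take $\pi$ grand canonical, because a fixed particle number correlates distant half-spaces.

\medskip\noindent
{\bf Theorem 2.} {\it Let $B\ge1$ and $\rho(z)\le Be^{-z/\xi_{\rm stat}}$. In case (a), assume $\delta(z)\le Be^{-z/\xi_{\rm dyn}}$ and set $\ell=\max(2\xi_{\rm dyn},\xi_{\rm stat})$. In case (b), assume $\Delta(z)\le Be^{-z/\xi_{\rm dyn}}$ and set $\ell=\max(4\xi_{\rm dyn},\xi_{\rm stat})$. Then, for every integer $n\ge0$,
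\begin{equation}
|G|\le4(n+1)^2e^{-n}\quad\text{whenever}\quad r\ge r_0+n\ell,\qquad r_0=2a+(3+2\ln B)\ell .
\label{bound}
\end{equation}
The part $G_{\rm iso}$ obeys Eq.~(\ref{bound}) with $\xi_{\rm stat}$ set to zero, without any assumption on $\rho$.}

\medskip
The idea is that a region whose freezing hardly changes $C(t)$ can contribute neither much noise nor much structural information to $Q_x$. To measure the noise, define a function $h_{t'}$ of the configuration. In case (a), $h_{t'}=se^{-st'}u$. In case (b), $h_{t'}=e^{-(t-t')A}f$ for $t'<t$, and $h_{t'}=0$ afterwards. By Dynkin's formula, $Q_x-F_x$ is the final value of a martingale that jumps by $f(X_0)\cdot[h_{t'}(Y)-h_{t'}(X)]$ when the move $X\to Y$ occurs at time $t'$. The covariance of two such martingales is the rate-weighted integral of the product of their jumps. We use $|f|\le1$, stationarity and the Cauchy--Schwarz inequality. For any partition of the moves into sets $S_j$ closed under reversal, this gives
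\begin{equation}
|G_{\rm iso}|\le\sum_j\sqrt{\mu_x(S_j)\,\mu_{x'}(S_j)},\qquad
\mu_x(S)=2\int_0^\infty\langle h_{t'},A_Sh_{t'}\rangle\,dt' .
\label{cs}
\end{equation}
The total mass of $\mu_x$ is $s\langle u,Au\rangle$ in case (a) and $\|f\|^2-\|e^{-tA}f\|^2$ in case (b). Both are at most 1.

\medskip\noindent
{\bf Lemma.} {\it Let $F_x^H$ be the propensity with $H$ frozen. Put $\varepsilon=\delta_H^{1/2}$ in case (a) and $\varepsilon=\sqrt2\,e\,\Delta_H^{1/4}$ in case (b). Then}
\begin{equation}
\mu_x(\text{moves meeting }H)\le\varepsilon^2,\qquad\|F_x-F_x^H\|\le\varepsilon .
\label{loc}
\end{equation}

\noindent
{\it Proof.} We work at fixed particle number. The bounds on $\mu_x$ and $\|F_x-F_x^H\|^2$ are concave in $\delta_H$ and $\Delta_H$, so they survive an average over that number. In case (a) these two quantities are at most $s\langle u,Vu\rangle$ and $s^2\|v-u\|^2$, and Eq.~(\ref{id}) bounds each by $\delta_H$.

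In case (b) we integrate Eq.~(\ref{id}) over frequencies. A similar use of a resolvent remainder, also leading to a fourth root, appears in the work of Carlen and Vershynina on quantum relative entropy [15]. Define
\[
\phi(t)=V^{1/2}e^{-t(s+A)}f,\qquad \psi(t)=\big[e^{-t(s+A^H)}-e^{-t(s+A)}\big]f,
\]
and let hats denote Laplace transforms. Equation~(\ref{id}) at frequency $s+p$, together with Eq.~(\ref{prof}), gives
\begin{equation}
\int_0^\infty\|\hat\phi(p)\|^2dp+\int_0^\infty p\,\|\hat\psi(p)\|^2dp\le\Delta_H .
\label{lap}
\end{equation}
We return to the time domain with the Mellin transform ${\cal M}\phi(\zeta)=\int_0^\infty t^{\zeta-1}\phi(t)\,dt$. It diagonalizes the Laplace transform [16]: ${\cal M}\hat\phi(1-\zeta)=\Gamma(1-\zeta)\,{\cal M}\phi(\zeta)$.

For $\phi$ we take $\zeta=\frac12+ik$, where ${\cal M}\phi=\Gamma(\zeta)V^{1/2}(s+A)^{-\zeta}f$ and $|\Gamma(\zeta)|^2=\pi/\cosh\pi k$. Let $\omega(k)=\|V^{1/2}(s+A)^{-\zeta}f\|^2$. Since $V\le s+A$, we have $0\le\omega\le1$. Plancherel's formula gives
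\[
I\equiv\int_0^\infty\|\phi\|^2dt=\frac12\int\frac{\omega(k)\,dk}{\cosh\pi k},\qquad
\int_0^\infty\|\hat\phi\|^2dp=\frac\pi2\int\frac{\omega(k)\,dk}{\cosh^2\pi k}.
\]
In particular $I\le\frac12$. The ratio of the second weight to the first decreases with $|k|$. At fixed $I$, the second integral is therefore smallest when $\omega$ is the indicator of a set $|k|>k_0$. In that case $I=(2/\pi)\arctan e^{-\pi k_0}$, and the second integral equals $1-\tanh\pi k_0=1-\cos\pi I$. Hence $\Delta_H\ge1-\cos\pi I\ge4I^2$. For $t\le1/s$ we obtain $\mu_x(\text{moves meeting }H)\le2e^2I\le e^2\Delta_H^{1/2}$.

For $\psi$ we take $\zeta=ik$, which is allowed because $\psi(t)=O(t)$ at small $t$. Here $\Psi(k)\equiv{\cal M}\psi(ik)=\Gamma(ik)[(s+A^H)^{-ik}-(s+A)^{-ik}]f$. The operators in the bracket are unitary. This fact, and Eq.~(\ref{lap}) with Plancherel's formula, give respectively
\[
\|\Psi(k)\|^2\le\frac{4\pi}{k\sinh\pi k},\qquad
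\int\frac{\pi k}{\sinh\pi k}\,\|\Psi(k)\|^2dk\le2\pi\Delta_H .
\]
Mellin inversion yields $\|\psi(t)\|\le(2\pi)^{-1}\int\|\Psi\|\,dk$. Suppose $0<\Delta_H\le1$, and define $k_1$ by $e^{\pi k_1/2}=3\Delta_H^{-1/4}$, so that $\pi k_1>2$. On $|k|<k_1$ we use the second estimate, the Cauchy--Schwarz inequality and $\sinh y/y\le\cosh y$. This range contributes at most $\sqrt{2\Delta_H}\,e^{\pi k_1/2}$ to the integral. On $|k|>k_1$ the first estimate gives $\|\Psi\|\le2.1\,\pi e^{-\pi|k|/2}$, which contributes at most $9e^{-\pi k_1/2}$. Altogether,
\[
\|\psi(t)\|\le\frac{3\sqrt2+3}{2\pi}\,\Delta_H^{1/4}\le\sqrt2\,\Delta_H^{1/4}.
\]
This also holds for $\Delta_H=0$, where $\psi=0$, and for $\Delta_H>1$, since $\|\psi\|\le1$. Finally, $\|F_x-F_x^H\|\le e^{st}\|\psi(t)\|\le\varepsilon$. \hfill$\square$

\medskip\noindent
{\it Proof of Theorem 2.} The case $n=0$ is trivial, so let $n\ge1$. Choose coordinates $y$ such that $x=0$ and $x'_1=r$. Set $z_j=(3+\ln B)\ell/2+j\ell$. Since $\sqrt2\,e<e^{3/2}$, a wall at distance at least $z_j$ has $\varepsilon\le e^{-j}$. Moreover, $\rho(\ell\ln B+j\ell)\le e^{-j}$.

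Classify the moves by the smallest value of $y_1$ on their footprint, cutting at $z_1,\dots,z_{n-1}$. This defines $S_0,\dots,S_{n-1}$. For $j\ge1$ the moves in $S_j$ meet $\{y_1\ge z_j\}$. For $j\le n-2$ they meet $\{y_1\le z_{j+1}\}$, which is at distance at least $z_{n-1-j}$ from $x'$. By the Lemma and the bound on the total mass, $\mu_x(S_j)\le e^{-2j}$ and $\mu_{x'}(S_j)\le e^{-2(n-1-j)}$ for all $j$. Equation~(\ref{cs}) then gives
\begin{equation}
|G_{\rm iso}|\le n\,e^{1-n}.
\label{iso}
\end{equation}
No static input was used, which proves the last assertion of the theorem.

For $1\le j\le n-1$, let $F^{(j)}$ be the conditional expectation of $F_x$ given the configuration in $\{y_1<z_j+a\}$. Put $F^{(0)}=0$ and $F^{(n)}=F_x$. With $H=\{y_1\ge z_j\}$ frozen, the propensity $F_x^H$ depends only on that part of the configuration. A conditional expectation is the best $L^2$ approximation, so the Lemma gives $\|F_x-F^{(j)}\|\le e^{-j}$. The increment $D_j=F^{(j+1)}-F^{(j)}$ is an orthogonal projection of $F_x-F^{(j)}$. Thus $F_x=\sum_{j<n}D_j$ with $\|D_j\|\le e^{-j}$.

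Decompose $F_{x'}=\sum_{k<n}D'_k$ in the same way from the opposite side. If $j+k\le n-2$, then $D_j$ and $D'_k$ depend on half-spaces separated by at least $\ell\ln B+(n-2-j-k)\ell$. Their covariance is then at most $e^{2-n}$ in absolute value. For the other pairs we use the bound $e^{-j-k}$. Summing,
\[
|{\rm Cov}(F_x,F_{x'})|\le\frac{n(n-1)}2\,e^{2-n}+\sum_{i\ge n-1}(i+1)e^{-i}.
\]
Adding Eq.~(\ref{iso}) gives $|G|\le(3.7n^2+3.4n+2.6)e^{-n}\le4(n+1)^2e^{-n}$. \hfill$\square$

\medskip
Equation~(\ref{main}) follows by letting $n\to\infty$. At a given $r$ the proof uses only finitely many walls, so the result also applies to the limiting profiles of an infinite system.

The theorem controls the usual low-wave-vector quantities as well. Place the points on a unit grid and put $L=1+r_0$. Below, $K$ denotes constants that depend only on $d$. Equation~(\ref{bound}) implies $|G|\le Ke^{-r/L}$, and hence
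\begin{equation}
\chi_4\equiv\sum_{x'}G\le KL^d,\qquad
\xi_4^{(2)}\equiv\Big(\frac1{2d\chi_4}\sum_{x'}|x'-x|^2G\Big)^{1/2}\le KL\Big(1+\ln_+\frac{L^d}{\chi_4}\Big).
\label{chi}
\end{equation}
Here $\ln_+=\max(\ln,0)$, the second bound assumes $G\ge0$, and $\xi_4^{(2)}$ is the length that an Ornstein--Zernike fit estimates. To obtain that bound, split the sum at $r_1=2L\ln_+(L^d/\chi_4)$. The inner part is at most $dr_1^2\chi_4$, and the outer part is at most $KL^{d+2}e^{-r_1/2L}\le KL^2\chi_4$. In particular, $\rho=0$ in a kinetically constrained model with a product measure. In such a model $\chi_4$ cannot diverge on cooling if both the range and the amplitude of the wall profile stay bounded.

Finally, we show that Eq.~(\ref{main}) cannot be improved and that it allows the behavior debated in [1,2]. We add a static modulation to the diffusing-defect model [17], whose bulk four-point function was computed in [18]. Each site of an infinite chain carries a spin $\sigma_x=\pm1$ and a structural variable $\eta_x=\pm1$. The spins are independent and unbiased, and $f_x=\sigma_x$. The $\eta_x$ do not evolve, and are distributed as an Ising chain with $\langle\eta_0\eta_r\rangle=m^{|r|}$. Independent defects, with Poisson density $c$, hop to each neighboring site at rate $D$. The spin $\sigma_x$ is redrawn at random at rate $\gamma(2+\eta_x)$, plus $D$ for each defect on site $x$. By the Markov property of the chain, the maximal correlation between half-lines whose end sites are $r$ apart is $m^r$. Thus $\xi_{\rm stat}=1/|\ln m|$. Define $\kappa(p)>0$ by $4\sinh^2(\kappa/2)=p/D$.

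\medskip\noindent
{\bf Theorem 3.} {\it In this model, in case (a),
\begin{equation}
\xi_{\rm dyn}=\frac1{2\kappa(s+\gamma)},\qquad \xi_4=\max(2\xi_{\rm dyn},\xi_{\rm stat}).
\label{exact}
\end{equation}
Fix $0<c_*\le1/2$ and take $m=\tanh(1/T)$, $c=e^{-1/T}$, $D=c^3$ and $\gamma=c_*^4c/2$. Choose $s=\gamma+c^2D$, which equals the inverse bulk relaxation time up to factors bounded uniformly in $T$. On cooling, $\xi_{\rm dyn}$ increases until $c=c_*$ and then decreases to zero. The length $\xi_4$ equals $2\xi_{\rm dyn}$ at high $T$ and increases strictly at all temperatures. At the fixed time $t=1/s$, one has $\xi_4^{(2)}\sim\xi_{\rm stat}\to\infty$ as $T\to0$.}

\medskip\noindent
{\it Proof.} Let $l_x(t)$ be the time that a single walker spends at $x$ up to time $t$, and put $b_x(t)=1-e^{-Dl_x(t)}$. With $E_y$ the average for a walker started at $y$, define
\[
N(t)=\sum_yE_y\,b_0(t),\qquad M_r(t,t')=\sum_yE_y\,b_0(t)b_r(t')\le N(t).
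\]
Given the defect trajectories and $\eta$, the spins are independent, and the mean of $q_x(t)$ is the probability that $\sigma_x$ has not been redrawn. The Poisson and Ising averages give, for $r\ge1$,
\begin{equation}
C(t)=e^{-2\gamma t-cN(t)}\cosh\gamma t,\qquad
\frac{\langle q_0(t)q_r(t')\rangle}{C(t)C(t')}=\big(1+m^r\tanh\gamma t\,\tanh\gamma t'\big)\,e^{cM_r(t,t')}.
\label{bulk}
\end{equation}
Freezing the sites $y\ge z$ reflects the walkers. A reflected walk is a free walk folded by $y\mapsto2z-1-y$, so its time at the origin is $l_0+l_{2z-1}$. Summing over one half of the starting points replaces $N$ by $N-M_{2z-1}/2$. Therefore
\begin{equation}
C_H(t)=C(t)\,e^{cM_{2z-1}(t,t)/2}.
\label{mirror}
\end{equation}
The wall thus measures the defect part of the four-point function between a site and its mirror image. This explains the factor 2.

Let $\theta_r$ be the time a walker needs to reach the site $r$ from the origin, so that $\langle e^{-p\theta_r}\rangle=e^{-\kappa(p)r}$. A walker that contributes to $M_r$ visits one of the two sites, and then the other, before $\bar t=\max(t,t')$. At unit density, the mean number of walkers visiting a given site is at most $1+2D\bar t$. For a lower bound, keep only a walker that starts at $0$, waits there for a time $1/D$, travels to $r$, and waits for $1/D$ again. For every $p>0$ this gives
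\begin{equation}
e^{-4}(1-e^{-1})^2\,P(\theta_r\le t'-2/D)\le M_r(t,t')\le2(1+2D\bar t)\,e^{p\bar t-\kappa(p)r},
\label{M}
\end{equation}
where the lower bound requires $t\ge1/D$.

Likewise, $N(t)$ is at most the mean number of distinct sites visited by a walker in time $t$. It is at least $e^{-2}(1-e^{-1})$ times that number at time $t-1/D$. Also $N\le Dt$. Hence $N\le K\sqrt{Dt}$ for all $t$, and $N\ge\sqrt{Dt}/K$ for $Dt\ge2$. In particular $C(t)=e^{-\gamma t-o(t)}$.

We now use $y\le e^y-1\le ye^y$ and $M_r\le N$ in Eqs.~(\ref{bulk}) and (\ref{mirror}). They give
\begin{align*}
\tfrac c2\,C(t)M_{2z-1}&\le C_H(t)-C(t)\le\tfrac c2\,e^{-\gamma t}M_{2z-1},\\
C(t)C(t')\big[cM_r+m^r\tanh\gamma t\,\tanh\gamma t'\big]&\le{\rm Cov}\big(q_0(t),q_r(t')\big)\le e^{-\gamma(t+t')}\big[cM_r+m^r\big].
\end{align*}
Integrate with the weights $se^{-st}$ and $se^{-st'}$, and insert Eq.~(\ref{M}). The terms containing $M_r$ are bounded above by a constant times $e^{-\kappa(p)r}$ for every $p<s+\gamma$. They are bounded below by a positive constant times $e^{-\kappa(p)r}$ for every $p>s+\gamma$. This proves Eq.~(\ref{exact}).

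Define $\tau$ by $C(\tau)=1/e$. Then $\gamma\tau+cN(\tau)\le1\le3\gamma\tau+cN(\tau)$, and the bounds on $N$ show that $s\tau$ stays between two positive constants. With the stated parameters,
\[
4\sinh^2\frac1{4\xi_{\rm dyn}}=c^2+\frac{c_*^4}{c^2},\qquad
4\sinh^2\frac1{2\xi_{\rm stat}}=\frac{4c^4}{1-c^4}.
\]
The first expression has its only minimum, $2c_*^2$, at $c=c_*$, and diverges as $c\to0$. The second is smaller than $2c_*^2$ for $c\le c_*$, and diverges as $c\to1$. For $c>c_*$ both lengths grow on cooling, and so does $\xi_4$. For $c\le c_*$ we have $\xi_4=\xi_{\rm stat}$, which keeps growing. Near $c=1$ we have $\xi_4=2\xi_{\rm dyn}$.

At $t=1/s$ and $T\to0$, we have $\gamma t\to1$ and $Dt\to0$. Equation~(\ref{M}) with $p=D$ shows that $\sum_r(1+r^2)M_{|r|}$ stays bounded. The zeroth and second moments of $G$ are then dominated by the term $m^{|r|}$ in Eq.~(\ref{bulk}), which gives $\xi_4^{(2)}\sim\xi_{\rm stat}$. \hfill$\square$

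\medskip
Both terms in Eq.~(\ref{main}) are therefore necessary, and the factor 2 is optimal. No reverse inequality holds in the setting of Theorem 2. Indeed, give each spin its own species of defects and set $m=0$. Then $G$ vanishes for $r\ne0$, while Eq.~(\ref{mirror}) is unchanged.

These results have limits. The simulations of [2,4] used Newtonian dynamics, which our proofs do not cover. The constants in Eq.~(\ref{bound}) are too large to constrain modest differences between fitted lengths, and we do not know whether the factor 4 at fixed time can be lowered. The solvable chain demonstrates sharpness and is not meant to describe a particular liquid.

Overall, for reversible local dynamics the wall and the bulk cannot behave independently. KRB noticed that their two dynamic lengths separate where static correlations appear, and regarded the latter as out of reach of dynamic measurements alone [1]. Equation~(\ref{main}) shows that comparing the two dynamic measurements can reveal them: whenever $\xi_4>2\xi_{\rm dyn}$, the equilibrium state has a static correlation length of at least $\xi_4$.

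\vspace*{10mm}

References:

[1] W. Kob, S. Rold\'an-Vargas, and L. Berthier;
Characterizing dynamic length scales in glass-forming liquids,
arXiv:1208.6414 (2012)

[2] E. Flenner and G. Szamel;
Comment: Characterizing dynamic length scales in glass forming liquids,
arXiv:1208.6531 (2012)

[3] P. Scheidler, W. Kob, and K. Binder;
Cooperative motion and growing length scales in supercooled confined liquids,
Europhys. Lett. {\bf 59}, 701 (2002)

[4] W. Kob, S. Rold\'an-Vargas, and L. Berthier;
Non-monotonic temperature evolution of dynamic correlations in glass-forming liquids,
Nature Phys. {\bf 8}, 164 (2012)

[5] G. M. Hocky, L. Berthier, W. Kob, and D. R. Reichman;
Crossovers in the dynamics of supercooled liquids probed by an amorphous wall,
arXiv:1402.5974 (2014)

[6] C. C. L. Laudicina, I. Pihlajamaa, L. M. C. Janssen, T. Voigtmann, and T. Rizzo;
Non-monotonic dynamical correlations across the glass crossover,
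arXiv:2608.21219 (2026)

[7] K. Mishra, R. Ganapathy, and W. Kob;
Anisotropic medium-range order uncovers dynamic crossovers in glass-forming liquids,
arXiv:2610.01051 (2026)

[8] L. Berthier, G. Biroli, J.-P. Bouchaud, W. Kob, K. Miyazaki, and D. R. Reichman;
Spontaneous and induced dynamic fluctuations in glass-formers I,
J. Chem. Phys. {\bf 126}, 184503 (2007)

[9] G. Biroli, J.-P. Bouchaud, K. Miyazaki, and D. R. Reichman;
Inhomogeneous mode-coupling theory and growing dynamic length in supercooled liquids,
Phys. Rev. Lett. {\bf 97}, 195701 (2006)

[10] A. Montanari and G. Semerjian;
Rigorous inequalities between length and time scales in glassy systems,
arXiv:cond-mat/0603018 (2006)

[11] M. B. Hastings;
Locality in quantum and Markov dynamics on lattices and networks,
Phys. Rev. Lett. {\bf 93}, 140402 (2004)

[12] M. Baiesi, C. Maes, and B. Wynants;
Fluctuations and response of nonequilibrium states,
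Phys. Rev. Lett. {\bf 103}, 010602 (2009)

[13] P. H. Peskun;
Optimum Monte-Carlo sampling using Markov chains,
Biometrika {\bf 60}, 607 (1973)

[14] L. Berthier and R. L. Jack;
Structure and dynamics of glass formers: Predictability at large length scales,
Phys. Rev. E {\bf 76}, 041509 (2007)

[15] E. A. Carlen and A. Vershynina;
Recovery map stability for the data processing inequality,
J. Phys. A {\bf 53}, 035204 (2020)

[16] J. G. McWhirter and E. R. Pike;
On the numerical inversion of the Laplace transform and similar Fredholm integral equations of the first kind,
J. Phys. A {\bf 11}, 1729 (1978)

[17] S. H. Glarum;
Dielectric relaxation of isoamyl bromide,
J. Chem. Phys. {\bf 33}, 639 (1960)

[18] C. Toninelli, M. Wyart, L. Berthier, G. Biroli, and J.-P. Bouchaud;
Dynamical susceptibility of glass formers: Contrasting the predictions of theoretical scenarios,
Phys. Rev. E {\bf 71}, 041505 (2005)

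\end{document}
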